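\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\LPOPT}{\mathsf{LPOPT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Bicriteria Guarantees for Demand Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The demand matching problem asks for a heaviest set of edges whose demands fit within the vertex capacities of a graph. Pan and Goemans proved that if capacities may be exceeded by $\beta \geq 1$ times the largest demand, then the natural LP relaxation can be rounded within a factor of $\max\{1, (10-3\beta)/6\}$. This factor is $7/6$ at $\beta = 1$, where it improves to $1$ on bipartite graphs.

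We derive all of these guarantees from one short, elementary argument. We solve the LP once, and enforce a capacity only while the support of the solution is too large to fit. This leaves a fractional matching on disjoint cycles, with no demands to keep track of, and a single threshold rounds it. The proof uses no residual LPs, extreme points, $b$-matching algorithms or half-integrality theorem. We also give a brief analysis of the greedy algorithm of Pan and Goemans for hypergraphs.
\end{abstract}

\section{Introduction}

An instance of the \textsc{Demand Matching} problem of \citet{SV} consists of a loopless multigraph $G = (V, E)$ with \emph{capacities} $b : V \to \QQ_{\geq 0}$, \emph{demands} $d : E \to \QQ_{>0}$ and \emph{weights} $w : E \to \QQ_{\geq 0}$. The \emph{load} of a set $M \subseteq E$ at a vertex $v$ is $d(M \cap \delta(v))$, the total demand of its edges at $v$. One seeks a set of maximum weight $w(M)$ whose load at each vertex $v$ is at most $b(v)$. We write $\LPOPT$ for the value of the relaxation
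\begin{equation} \tag{DM-LP} \label{eq:lp}
    \max \Bigl\{ w^{\T} x \;:\; x \in [0,1]^E, \quad \sum_{e \in \delta(v)} x_e d(e) \leq b(v) \quad \forall v \in V \Bigr\}.
\end{equation}
As in earlier work, edges that do not fit by themselves are discarded before the LP is formed. This gives the \emph{no-bottleneck assumption}: $d(e) \leq b(v)$ whenever $e \in \delta(v)$.

The integrality gap of \eqref{eq:lp} is $3$ \cite{SV,Parekh}, but much less weight is lost if the capacities may be exceeded slightly. Let $d_{\max}$ be the largest demand. An \emph{$(\alpha, \beta)$-bicriteria approximation with respect to \eqref{eq:lp}} is a polynomial-time algorithm whose output has weight at least $\LPOPT/\alpha$ and load at most $b(v) + \beta d_{\max}$ at every vertex $v$. \citet{AF} obtained $(\alpha,\beta) = (1,2)$. \citet{PG} then determined the best $\alpha$ for every $\beta \geq 1$.

\subsection{Main Contribution}

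\subsubsection{One Argument for All $\beta \geq 1$}

We give a simpler proof of the main result of \citet{PG}, which comprises their Theorems 1.1 and 1.2.

\begin{theorem}[\citet{PG}] \label{thm:dm}
    For every $\beta \geq 1$, \textsc{Demand Matching} has an $(\alpha(\beta), \beta)$-bicriteria approximation with respect to \eqref{eq:lp}, where
    $$ \alpha(\beta) := \max\left\{ 1, \frac{10 - 3\beta}{6} \right\}. $$
    This includes the guarantees $(7/6, 1)$ and $(1, 4/3)$. On bipartite graphs, the algorithm for $\beta = 1$ is a $(1,1)$-bicriteria approximation.
\end{theorem}

The ratio $\alpha(\beta)$ is optimal relative to \eqref{eq:lp}, by examples that we do not repeat \cite[Theorem 1.3]{PG}.

The only earlier proof we know is that of \cite{PG}, and we keep its overall plan: reduce the fractional edges to disjoint cycles, then return the better of two solutions, one of which consists of the cycles alone. In that proof, a capacity constraint is dropped when at most one fractional edge remains at its vertex. What is left on the cycles is again a demand matching problem. It is translated into a $b$-matching problem, solved exactly, and compared with an auxiliary LP through the half-integrality theorem of \citet{Balinski}.

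We make two changes. First, we drop a constraint as soon as the whole support of the current solution fits at its vertex, up to the allowed violation. Every remaining vertex then satisfies
$$ \sum_{e \in \delta(v) \,:\, 0 < x_e < 1} (1 - x_e) > \beta. $$
This one inequality both forces the cycle structure and shows that $x$ is already a fractional matching on the cycles. Second, we round that fractional matching by an explicit threshold rule, whose analysis is a two-line probability computation for a single edge. The same computation covers all $\beta$ and both graph classes. \Cref{tab:compare} lists what is saved.

\begin{table}[ht]
    \centering
    \begin{tabular}{l|l|l}
        & \citet{PG} & This paper \\
        \hline \hline
        LPs solved & one per iteration, to an extreme point & one, to any optimum \\
        Main loop & four cases, with residual capacities & one kind of step \\
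        Problem left on cycles & demand matching & ordinary matching \\
        Rounding on cycles & maximum weight $b$-matching & a threshold \\
        Analysis on cycles & auxiliary LP and half-integrality & one edge at a time
    \end{tabular}
    \caption{The ingredients of the two proofs of \Cref{thm:dm}.}
    \label{tab:compare}
\end{table}

The only facts we take from outside are that linear programs and systems of linear equations can be solved in polynomial time \cite[Chapters 3 and 13]{Schrijver}.

\subsubsection{Greedy Algorithm for Hypergraphs}

In \textsc{$k$-Hypergraph Demand Matching}, with $k \geq 2$, each edge is a set of at most $k$ vertices; the other definitions are unchanged. The remaining algorithmic result of \cite{PG}, their Theorem 1.4, is independent of \Cref{thm:dm}. We condense its proof by replacing their charging argument with standard dual fitting.

\begin{theorem}[\citet{PG}] \label{thm:greedy}
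    \textsc{$k$-Hypergraph Demand Matching} has a combinatorial $(k,1)$-bicriteria approximation with respect to the hypergraph version of \eqref{eq:lp}.
\end{theorem}

\subsection{Further Relevant Work}

Our tools have well-known origins. Moving in the kernel of the constraints that still matter is the method of \citet{BF}. Dropping a constraint once the support fits is the rule of \citet{SL} for bounded degree spanning trees, and \citet{AF} choose the constraint to drop by the sum of the values $1 - x_e$. The cycle structure of fractional demand matchings goes back to \citet{SV}. The bound $x_e + x_f < 2 - \beta$ appears inside the cycle analysis of \cite{PG}, for those vertices at which the two cycle edges do not both fit. Our rule ensures that no other vertices survive.

The rounding in \Cref{sec:cycle} combines two ideas from the stable set problem. One is the symmetric random threshold, a folklore way to prove half-integrality \cite{Balinski,NT}. The other is the idea of \citet{Hochbaum} of keeping one color class of the half-integral part.

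For demand matching without capacity violations, \citet{GP} have since obtained a ratio below $3$ from a stronger LP.

\subsection{Organization of This Paper}

\Cref{sec:cycle} gives the threshold rounding lemma, and \Cref{sec:better2} uses it to prove \Cref{thm:dm}. \Cref{sec:greedy} proves \Cref{thm:greedy}.

\section{Threshold Rounding on Cycles} \label{sec:cycle}

Two distinct edges are \emph{adjacent} if they share a vertex, and two parallel edges count as an even cycle. The edges of vertex-disjoint cycles can be split into three matchings, and into two if all the cycles are even. The following lemma needs only such a splitting.

\begin{lemma} \label{lem:threshold}
    Let $F \subseteq E$ be partitioned into $q \geq 2$ possibly empty matchings $F_1, \ldots, F_q$. Let $y \in [-\frac12, \frac12]^F$ satisfy $y_e + y_f \leq 0$ for all adjacent $e, f \in F$. For $t \geq 0$ and $c \in \{1, \ldots, q\}$, define
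    $$ N(t, c) := \{ e \in F : y_e > t \} \cup \{ e \in F_c : y_e \geq -t \}. $$
    Then every $N(t,c)$ is a matching, and for some $c$ and some $t \in T := \{0\} \cup \{ |y_e| : e \in F \}$,
    $$ w(N(t,c)) \geq \sum_{e \in F} \Bigl( y_e + \frac1q \Bigr) w(e). $$
\end{lemma}

\begin{proof}
    Suppose that $e, f \in N(t,c)$ are adjacent. One of them, say $e$, lies outside the matching $F_c$, so $y_e > t$. Since $y_f \geq -t$, this contradicts $y_e + y_f \leq 0$.

    Now choose $t \in [0, \frac12]$ and $c$ uniformly and independently. For each $e \in F$,
    $$ \Pr[e \in N(t,c)] = \begin{cases}
        \frac1q + \bigl(1 - \frac1q\bigr) \cdot 2y_e & \text{if $y_e \geq 0$}, \\[2pt]
        \frac1q \cdot (1 + 2y_e) & \text{if $y_e < 0$}.
    \end{cases} $$
    Both values are at least $y_e + 1/q$, because $q \geq 2$. Thus the claimed bound holds in expectation, and hence for some pair $(t,c)$. Rounding $t$ down to an element of $T$ does not change $N(t,c)$.
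\end{proof}

\section{Better-of-Two Algorithm} \label{sec:better2}

Fix $\beta \geq 1$. For $x \in [0,1]^E$, define
\begin{gather*}
    I := \{ e \in E : x_e = 1 \}, \qquad F := \{ e \in E : 0 < x_e < 1 \}, \\
    W := \{ v \in V : d((I \cup F) \cap \delta(v)) > b(v) + \beta d_{\max} \}.
\end{gather*}
These three sets always refer to the current $x$. We will only output edges of $I \cup F$, so vertices outside $W$ need no attention. Accordingly, call $x$ \emph{admissible} if
$$ \sum_{e \in \delta(v)} x_e d(e) \leq b(v) \qquad \forall v \in W. $$
While $|F| > |W|$, the algorithm moves $x$ without changing these sums. The next lemma describes where it stops.

\begin{lemma} \label{lem:structure}
    If $x$ is admissible and $|F| \leq |W|$, then $F$ is a union of vertex-disjoint cycles, and $x_e + x_f < 2 - \beta$ for all adjacent $e, f \in F$.
\end{lemma}

\begin{proof}
    For $v \in W$, the definitions give
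    $$ \beta d_{\max} < d((I \cup F) \cap \delta(v)) - \sum_{e \in \delta(v)} x_e d(e) \leq d_{\max} \sum_{e \in F \cap \delta(v)} (1 - x_e). $$
    As $\beta \geq 1$, the last sum has at least two terms. But the edges of $F$ have only $2|F| \leq 2|W|$ ends in total. Hence each vertex of $W$ meets exactly two edges of $F$, and the other vertices meet none. At a common vertex of adjacent $e, f \in F$, the display now says that $\beta < (1 - x_e) + (1 - x_f)$.
\end{proof}

In the situation of \Cref{lem:structure}, set
\begin{equation} \label{eq:y}
    y_e := x_e - 1 + \beta/2 \qquad \forall e \in F.
\end{equation}
Then $y_e > -\frac12$, and $y_e + y_f < 0$ for adjacent $e, f \in F$. Each $e \in F$ has an adjacent edge $f \in F$, so also $y_e < -y_f < \frac12$. Thus \Cref{lem:threshold} applies to $y$. The complete procedure is \Cref{alg:main}.

\begin{algorithm}[ht]
    \caption{Rounding \eqref{eq:lp} with violation $\beta d_{\max}$.}
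    \label{alg:main}
    \KwIn{an instance $(G, b, d, w)$ with the no-bottleneck assumption, and $\beta \geq 1$.}
    \KwOut{$M \subseteq E$.}
    $x \leftarrow$ any optimal solution of \eqref{eq:lp}. \\
    \While{$|F| > |W|$}{
        Find a nonzero $z \in \ZZ^E$, supported on $F$, with $\sum_{e \in \delta(v)} z_e d(e) = 0$ for all $v \in W$. \\
        Negate $z$ if $w^{\T} z < 0$. \\
        $x \leftarrow x + \lambda z$, for the largest $\lambda$ that keeps $x$ in $[0,1]^E$.
    }
    Split $F$ into $q$ matchings, with $q = 2$ if $G$ is bipartite and $q = 3$ otherwise. \\
    $N \leftarrow$ the heaviest of the matchings $N(t,c)$, $t \in T$, of \Cref{lem:threshold}, with $y$ as in \eqref{eq:y}. \\
    \Return{the heavier of $I \cup N$ and $F$}
\end{algorithm}

\begin{lemma} \label{lem:loop}
    \Cref{alg:main} runs in polynomial time. When its loop ends, $x$ is admissible and $w^{\T} x \geq \LPOPT$.
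\end{lemma}

\begin{proof}
    The initial $x$ is admissible and has value $\LPOPT$. In each iteration $z$ exists, since it solves $|W|$ homogeneous rational equations in $|F| > |W|$ unknowns. The step does not decrease $w^{\T} x$ and preserves $\sum_{e \in \delta(v)} x_e d(e)$ for all $v \in W$. No edge enters $I \cup F$, so no vertex enters $W$, and $x$ stays admissible.

    Each step moves some $x_e$ with $e \in F$ to $0$ or $1$ and leaves integral coordinates alone, so there are at most $|E|$ steps. Gaussian elimination on input data gives a $z$ of size polynomial in the input, and the step multiplies a common denominator of $x$ by $|z_e|$. Hence all numbers have polynomial size. Finally, $N$ is chosen from at most $3(|E| + 1)$ sets.
\end{proof}

From now on, $x$, $I$, $F$ and $W$ have their final values, so \Cref{lem:structure} applies.

\begin{lemma} \label{lem:capacity}
    Both $I \cup N$ and $F$ have load at most $b(v) + \beta d_{\max}$ at every vertex $v$.
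\end{lemma}

\begin{proof}
    For $v \notin W$, this holds for every subset of $I \cup F$. Let $v \in W$. The load of $I$ at $v$ is at most $b(v)$ by admissibility, and the matching $N$ adds at most $d_{\max}$. The set $F$ has two edges at $v$. One has demand at most $b(v)$ by the no-bottleneck assumption, and the other has demand at most $d_{\max}$.
\end{proof}

\begin{lemma} \label{lem:weight}
    The output $M$ satisfies $\LPOPT \leq \max\{ 1, 2 - \beta/2 - 1/q \} \cdot w(M)$.
\end{lemma}

\begin{proof}
    Put $\mu := 1 - \beta/2 - 1/q$, so that $x_e = (y_e + 1/q) + \mu$ for $e \in F$. By \Cref{lem:loop,lem:threshold},
    \[ \LPOPT \leq w(I) + \sum_{e \in F} x_e w(e) \leq w(I \cup N) + \mu \, w(F) \leq (1 + \max\{0, \mu\}) \, w(M). \qedhere \]
\end{proof}

The factor in \Cref{lem:weight} equals $\alpha(\beta)$ for $q = 3$, and equals $1$ for $q = 2$. With \Cref{lem:loop,lem:capacity}, this establishes \Cref{thm:dm}.

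The proof never uses that an edge has the same demand at its two ends. It therefore applies unchanged to asymmetric demands $d^v(e) \leq b(v)$, and $d_{\max}$ may be replaced at each vertex $v$ by $\max_{e \in \delta(v)} d^v(e)$. In particular, the bipartite $(1,1)$ guarantee holds for asymmetric demands, a case not covered in \cite{PG}.

\section{Greedy Algorithm} \label{sec:greedy}

The algorithm of \cite{PG} starts from $M = \emptyset$ and examines the edges by nonincreasing density $\rho(e) := w(e)/d(e)$. Call a vertex $v$ \emph{full} once its load exceeds $b(v)$. An edge is added to $M$ exactly when none of its vertices is full. A full vertex receives no more edges, so its final load is at most $b(v) + d_{\max}$. \Cref{thm:greedy} thus reduces to the following bound.

\begin{lemma}
    Every feasible solution $x$ of the LP satisfies $w^{\T} x \leq k \cdot w(M)$.
\end{lemma}

\begin{proof}
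    Let $p(v)$ be the density of the edge that made $v$ full, or $0$ if there is none, and let $p(e) := \sum_{v \in e} p(v)$. A rejected edge $e$ contains a vertex made full by an earlier edge, so $\rho(e) \leq p(e)$. No vertex of an accepted edge $e$ was full before $e$, so $p(e) \leq k \rho(e)$. Since $p$ vanishes on vertices that are not full,
    $$ \sum_{e \in E} x_e d(e) p(e) \leq \sum_{v \in V} p(v) b(v) \leq \sum_{v \in V} p(v) \, d(M \cap \delta(v)) = \sum_{e \in M} d(e) p(e). $$
    Add $\sum_{e \in E} x_e d(e) (\rho(e) - p(e))$ to both sides. On the right, discard the terms of rejected edges, which are nonpositive. This leaves
    \[ w^{\T} x \leq \sum_{e \in M} d(e) \bigl( x_e \rho(e) + (1 - x_e) p(e) \bigr) \leq k \cdot w(M). \qedhere \]
\end{proof}

\end{document}
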